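\documentclass[12pt]{article}
\usepackage[textheight=9in,textwidth=6.5in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bz}{{\bar z}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mh}{\widehat{\mathcal M}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{titlepage}
\ \vskip 3cm
\begin{center}
{\LARGE\textsc{The Logarithmic Soft Photon Theorem}}
\vskip.5cm
{\LARGE\textsc{to All Loops}}
\vskip1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip.8cm
\begin{abstract}
The soft photon theorem is extended to every order in the photon energy $\omega$ and to all loops. In a four-dimensional abelian gauge theory with massive matter, the term of order $\omega^{n-1}$ in a radiative amplitude contains at most $n$ powers of $\ln\omega$. The coefficient of $\omega^{n-1}\ln^n\omega$ is the nonradiative amplitude times a universal, $n$-loop exact soft factor. This factor, previously computed only for $n\le2$, is given for all $n$ by an algebraic recursion in the charges and momenta. The associated Ward identities and multiphoton theorems are derived, and a recent all-loop conjecture for the high-energy limit is shown to hold up to polynomial terms, which the recursion supplies.
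\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

\subsection{The Soft Corner}

The soft photon theorem, the conservation of large gauge charges and electromagnetic memory express a single property of long-wavelength photons. This equivalence, the infrared triangle, is the subject of Strominger's lectures \cite{Strominger}. For amplitudes in massive QED, its content is the pole \cite{Low,Weinberg}
\be\label{pole}
\M_{N+1}=\sum_a q_a\frac{\ve\cdot p_a}{k\cdot p_a}\,\M_N+\ldots
\ee
in the amplitude for adding a photon of small momentum $k$ to a process with $N$ hard particles. Equation \eqref{pole} is the Ward identity of large gauge symmetry \cite{CL15,KPS}. It has no loop corrections, and it involves nothing about the particles except their charges and momenta.

It is also only the first term of an expansion in the photon energy $\omega$. Here we show that every order of that expansion contains a term which is equally exact and equally universal, and we compute all of these terms.

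\subsection{Earlier Developments}

At tree level the expansion is a power series. Its $\omega^0$ term already depends on dipole moments \cite{Low,EJN}, and only a projection of each later term factorizes \cite{HS,LLZ,CL18}.

Long-range forces bring in logarithms \cite{LS}. Sahoo and Sen \cite{SS} found the $\ln\omega$ term at one loop. It was recast as a Ward identity in \cite{CL19} and shown to be universal in \cite{KS}. Engel \cite{Engel1,Engel2} proved that through order $\omega^0$ no more than one soft loop contributes. Sahoo \cite{Sahoo} computed the $\omega\ln^2\omega$ term at two loops in scalar QED. Recent effective-theory studies of the soft expansion include \cite{BDS,BSS}.

In classical electrodynamics, Karan, Khatun, Sahoo and Sen \cite{KKSS} obtained the whole tower $\omega^{n-1}\ln^n\omega$ and anticipated a quantum counterpart at $n$ loops. The two towers already differ at $n=1$, where the quantum part dominates at high energy. Banerjee, Mandal and Sahoo \cite{BMS} conjectured the high-energy limit of the quantum tower and built from it higher spin currents on the celestial sphere. To our knowledge, no quantum soft factor with $n\ge3$ has been derived.

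\subsection{New Results}

We derive the quantum tower for every $n$, for any number of hard particles with any masses, spins and short-range interactions. The derivation holds to all orders in perturbation theory. It takes as given two standard results, recalled in section \ref{inputs}: the separation of loop momenta into hard and soft regions, and the exponentiation of infrared (IR) divergences.

Several ideas are borrowed. The worldline form of the external legs is that of Laenen, Stavenga and White \cite{LSW}. Fixing leading logarithms by the cancellation of poles is familiar from chiral perturbation theory \cite{BC}. That quantum and classical soft factors differ by the use of Feynman or retarded propagators was observed at one loop in \cite{SS}, and the parametrization of the trajectories follows \cite{KKSS}.

There are two new steps. The first is an inequality which shows that the top logarithm at every order comes from worldline tree graphs. The second is the evaluation of the top pole of all these trees. It contains an effect with no classical analog: a source at the collision point has a Feynman field inside the light cone, and this field acts back on every particle.

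The result is stated in section \ref{statement} and derived in sections \ref{diagrams} and \ref{trees}. Section \ref{checks} compares it with known limits, and section \ref{ward} gives the Ward identities.

\section{The Soft Theorem}\label{statement}

\subsection{Conventions}

We consider a local, Lorentz invariant theory in which the photon is the only massless field. The signature is $(-+++)$. All hard particles are treated as outgoing, with $p_a=m_av_a$ and $v_a^2=-1$. An incoming particle has a past-directed $v_a$ and reversed charge. The charges $q_a$ are the physical ones, include the coupling $e$, and sum to zero. Some may vanish.

The photon has momentum $k$, energy $\omega$ and wave function $\ve_\mu e^{-ik\cdot x}$. We write
\be
\ve_a^\mu=\ve^\mu-\frac{\ve\cdot v_a}{k\cdot v_a}\,k^\mu~,\qquad L=\ln\frac1\omega~,
\ee
with $\omega$ measured in any fixed unit. The hard momenta vary analytically with $\omega$ so as to conserve total momentum. At $\omega=0$ the $v_a$ are assumed distinct and the momenta generic, so that they avoid thresholds, poles and forward singularities. Soft factors are evaluated at these limiting momenta. A hat on an amplitude means that its universal IR divergent factor has been removed, as described in section \ref{inputs}.

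\subsection{The Soft Factors}

The soft factors are built from vectors $w_{a,1},w_{a,2},\ldots$ attached to each particle. The first occurs often, and we call it $c_a\equiv w_{a,1}$. They define polynomials in a vector $\kappa$, with $P^\mu_{a,0}=v_a^\mu$ and
\be\label{Pdef}
P^\mu_{a,n}(\kappa)=\frac{(-1)^{n-1}}{n!}\sum_{r=1}^n\binom{n-1}{r-1}(c_a\cdot\kappa)^{n-r}(v_a\cdot\kappa)^{r-1}
\big(w^\mu_{a,r}\,v_a\cdot\kappa-v_a^\mu\,w_{a,r}\cdot\kappa\big)~.
\ee
We also need one elementary function of a timelike point $x$,
\be\label{Phi}
\Phi_{ab}(x)=\frac1{4\pi R_b}\left[\theta_{ab}+\frac i\pi\artanh\frac{R_b}{t_b}\right],\qquad
t_b=-v_b\cdot x~,\quad R_b=\sqrt{x^2+t_b^2}~.
\ee
Here $\theta_{ab}=1$ if $a$ and $b$ are different particles which are both incoming or both outgoing, and $\theta_{ab}=0$ otherwise. Each $\Phi_{ab}$, including $\Phi_{aa}$, is analytic near $x=v_a$. The vectors are then fixed, for $n=0,1,2,\ldots$, by
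\be\label{rec}
w^\mu_{a,n+1}=-\frac{q_a}{(n+1)m_a}\sum_{b}q_b\sum_{j=0}^n\frac{(c_a\cdot\p)^{n-j}}{(n-j)!}
\Big[v_a\cdot P_{b,j}(\p)\,\p^\mu-P^\mu_{b,j}(\p)\,v_a\cdot\p\Big]\Phi_{ab}(x)\Big|_{x=v_a}.
\ee
The derivatives act on $x$, and the sum includes $b=a$. Only $w_{b,1},\ldots,w_{b,n}$ appear on the right, so each step is a finite computation with no integrals.

{\it To all orders in perturbation theory, the soft expansion has the form}
\be\label{thm}
\Mh_{N+1}\sim\sum_{n=0}^\infty\Big[S_n\,L^n\,\Mh_N+\omega^{n-1}\sum_{j=0}^{n-1}\mathcal R_{n,j}\,L^j\Big]~,
\ee
{\it where the $\mathcal R_{n,j}$ do not depend on $\omega$, and}
\be\label{Sn}
S_n=\sum_aq_a\frac{\ve\cdot P_{a,n}(ik)}{k\cdot v_a}~.
\ee
$S_0$ is the pole \eqref{pole}. For $n\ge1$, equation \eqref{Sn} reads
\be\label{Snexp}
S_n=-\frac{(-i)^n}{n!}\sum_aq_a\sum_{r=1}^n\binom{n-1}{r-1}(k\cdot c_a)^{n-r}(k\cdot v_a)^{r-1}\,\ve_a\cdot w_{a,r}~.
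\ee
This is proportional to $\omega^{n-1}$ and has degree $2n+1$ in the charges, so it is $n$-loop exact. It does not depend on spins or on nonminimal couplings. The only transcendental functions in it are the relative rapidities of pairs of particles.

The derivation also gives two extensions. An incoming photon is described by the same formulas with $k\to-k$. For $s$ photons with generic momenta $k_i$, all proportional to $\omega$, the term of order $\omega^{n-s}$ has at most $n$ logarithms, and the top ones are generated by
\be\label{multi}
\prod_{i=1}^s\Big[\sum_nS_n(k_i,\ve_i)L^n\Big]\,\Mh_N~.
\ee

\section{Worldline Diagrammatics}\label{diagrams}

In this section we establish the form \eqref{thm} and identify $S_n$ with the top pole of a sum of tree graphs. We work in $d=4-\delta$ dimensions.

\subsection{Two Standard Inputs}\label{inputs}

\subsubsection{\it Hard and Soft Regions}

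The expansion of the amplitude at small $\omega$, at each order in $\delta$, is a sum over regions in which every loop momentum is either hard or of order $\omega$ \cite{BS,Smirnov}. The hard loops produce gauge invariant local operators, and the soft loops are those of a heavy-particle effective theory. This is the framework in which \cite{Engel1} treats the first two orders. Writing each heavy line as a worldline path integral \cite{LSW}, it says that
\be\label{eft}
\M_{N+1}=\Big\langle\mathcal H\;e^{iI}\prod_a{\rm P}\exp\Big(i\int_0^\infty d\tau\,\big[q_a\dot X_a\cdot A(X_a)+U_a\big]\Big)\Big\rangle~,\qquad X_a=v_a\tau+z_a(\tau)~.
\ee
One factor of $A_\mu$ is replaced by $\ve_\mu e^{-ik\cdot x}$, and the remaining fields are contracted with
\be\label{props}
\langle A_\mu(x)A_\nu(0)\rangle=-i\eta_{\mu\nu}G(x)~,\qquad
\langle z_a^\mu(\tau)z_a^\nu(\sigma)\rangle=\frac i{m_a}\eta^{\mu\nu}\min(\tau,\sigma)~,
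\ee
where
\be
G(x)=\frac{i\,\Gamma(1-\delta/2)}{4\pi^{2-\delta/2}}\,(x^2+i0)^{-1+\delta/2}
\ee
is the Feynman Green's function. We call the vertices that come from $q_a\dot X_a\cdot A$ {\it minimal}. Each has one photon leg and any number of $z$ legs. The theory-dependent terms are the following.
\begin{itemize}
\item $U_a$ contains the local couplings by which particle $a$ differs from a minimally coupled scalar. They may be matrices in spin space. The free dispersion relation does not depend on spin, so every term in $U_a$ contains the field strength $F$.
\item $\mathcal H$ is the hard vertex at the origin. It equals $\M_N$, smoothly continued to the momenta $p_a+m_a\dot z_a(0)$, plus terms containing $F$ and its derivatives at the origin. This $\M_N$ is the full nonradiative amplitude, since without an external photon all soft loops are scaleless and vanish.
\item $I$ contains the higher-dimension photon operators, such as the Euler--Heisenberg term.
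\end{itemize}
Contact operators joining different worldlines do not contribute. They close a loop of heavy lines whose transverse momentum appears only polynomially.

\subsubsection{\it Exponentiation}

The IR divergences of an amplitude with massive charges form a factor $Z$, the exponential of the one-loop pole \cite{YFS,Weinberg,GY}. It is a function of the $q_a$ and $p_a$ alone, and it is the same function whether or not there are external photons. Thus $\Mh_N=Z^{-1}\M_N$ and $\Mh_{N+1}=Z^{-1}\M_{N+1}$ are finite as $\delta\to0$.

\subsection{Power Counting}

Every graph of \eqref{eft} is homogeneous in $\omega$ at fixed $p_a$. To find its degree at $\delta=0$, give $\tau$ and $z$ dimension $-1$, and give $A$ dimension $1$. Let $\nu_i$ be the dimension of vertex $i$, including its integration measure, and let $r_i$ be its number of photon legs. A $z$ propagator scales as $\omega^{-1}$ instead of $\omega^{-2}$, and the external wave function as $\omega^0$ instead of $\omega$. A graph with $n_z$ propagators of $z$ therefore scales as $\omega^{n-1}$, with
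\be\label{degree}
n=n_z+\sum_i\nu_i~.
\ee

A minimal vertex has $\nu=0=r-1$. Every other vertex has $\nu\ge r$, because its photons come from field strengths:
\begin{itemize}
\item A vertex from $U_a$ has $r\ge1$ and $\nu\ge2r-1$.
\item A vertex from $\mathcal H$ has $\nu\ge2r$.
\item A vertex from $I$ has $\nu\ge2r-4$, which is enough for $r\ge4$. For $r=2$ the operator has dimension at least six, so $\nu\ge2$. For $r=3$ there is no invariant of dimension six, so $\nu\ge3$.
\end{itemize}
Path ordering ties together the vertices that carry spin matrices. We therefore merge all the $U_a$ insertions and $\mathcal H$ into one vertex, which still has $\nu\ge r$. If no line ends on it, it is just the factor $\M_N$ and is not counted as a vertex.

The resulting graph must be connected, since a component without the external photon would be scaleless. Suppose it has $\ell$ internal photon lines and $V$ vertices, of which $V'$ are not minimal. Then $\sum r_i=2\ell+1$, and the number of independent cycles is $h=n_z+\ell-V+1\ge0$. Equation \eqref{degree} gives
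\be\label{ineq}
n\ \ge\ n_z+(2\ell+1)-V+V'\ =\ \ell+h+V'~.
\ee

For $\delta\ne0$, each internal photon line supplies a further $\omega^{-\delta}$, and each spacetime integration from $I$ supplies $\omega^{\delta}$. There are at most $\ell$ such integrations. The graph therefore scales as $\omega^{n-1-j\delta}$, with $0\le j\le\ell\le n$. By \eqref{ineq}, $j=n$ requires $h=V'=0$. {\it The graphs with $j=n$ are the trees built from minimal vertices and $n$ internal photons.} We denote their sum by $\omega^{n-1-n\delta}\,T_n(\delta)\,\M_N$.

Expanding the $\omega$ dependence of the $p_a$, in the graphs or in $Z$, raises $n$ without changing $j$. Hence
\be\label{form}
\Mh_{N+1}\sim\sum_{n=0}^\infty\omega^{n-1}\sum_{j=0}^n\omega^{-j\delta}M_{n,j}(\delta)~,\qquad M_{n,n}=T_n\,\Mh_N~.
\ee

\subsection{Logarithms from Poles}

The individual $M_{n,j}$ have poles, but the sum over $j$ is finite for each $n$. Introduce
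\be
y=\frac{\omega^{-\delta}-1}{\delta}~,
\ee
which tends to $L$ as $\delta\to0$. The sum over $j$ is the polynomial $\sum_jM_{n,j}(1+\delta y)^j$, of degree at most $n$ in $y$. Evaluate it at $n+1$ different values of $\omega$. The results have finite limits, and the values of $y$ remain distinct in the limit. By Lagrange interpolation every coefficient of the polynomial has a finite limit. The top coefficient is $\delta^nM_{n,n}$. This proves the form \eqref{thm}, with
\be\label{toppole}
S_n=\omega^{n-1}\lim_{\delta\to0}\delta^n\,T_n(\delta)~.
\ee

With $s$ external photons a graph scales as $\omega^{n-s-j\delta}$ and may have several components. For a component with $s'$ of the photons, $\sum r_i=2\ell+s'$, which adds $s'-1$ to the right side of \eqref{ineq}. So $j=n$ requires every component to be a minimal tree with one external photon. The same interpolation then gives \eqref{multi}.

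\section{Summing the Trees}\label{trees}

It remains to compute the limit \eqref{toppole}. Section \ref{eom} turns the trees into an equation of motion. Section \ref{endpoint} isolates the poles, which come from the end of the worldline at the hard vertex. Sections \ref{force} and \ref{emit} apply the result to the internal and the external photons.

\subsection{Equations of Motion}\label{eom}

Multiply each internal photon propagator by $\delta L$, where $L$ is for now a formal variable. According to \eqref{toppole}, the sum of all trees then tends to $\sum_nS_nL^n$ as $\delta\to0$. All limits below are taken order by order in $L$, and functions of $X_a$ are defined by Taylor expansion about the ray $v_a\tau$.

Tree graphs are generated by the stationary point of the action. The sum of trees with one external photon is
\be\label{treesum}
i\sum_aq_a\int_0^\infty d\tau\;\ve\cdot\dot X_a\,e^{-ik\cdot X_a}~,
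\ee
evaluated on the iterative solution of
\be\label{lorentz}
m_a\ddot X_a^\mu=\delta L\;q_aF^{\mu\nu}(X_a)\dot X_{a\nu}~,\qquad
A^\mu(x)=\sum_bq_b\int_0^\infty d\sigma\,\dot X_b^\mu(\sigma)\,G\big(x-X_b(\sigma)\big)~,
\ee
with $F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$. The sum includes $b=a$, because a photon in a tree can have both ends on one worldline.

The $z$ propagator inverts $\p_\tau^2$ according to
\be
-\int_0^\infty d\sigma\,\min(\tau,\sigma)\,\sigma^{\alpha-2}=\frac{\tau^\alpha}{\alpha(\alpha-1)}~,\qquad 0<\alpha<1~.
\ee
By scaling, the term of order $L^n$ in $X_a$ is a single power, with $\alpha=1-n+n\delta$. Through this order the integrals converge at both ends when $0<1-\delta<1/n$, and they are continued from there to $\delta=0$. We may therefore define vectors $w_{a,n}(\delta)$ by
\be\label{traj}
\begin{split}
\dot X_a&=v_a+\delta\sum_{n\ge1}L^n\,w_{a,n}\,\tau^{-n+n\delta}~,\\
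X_a&=v_a\tau+L\,w_{a,1}\,\tau^\delta+\delta\sum_{n\ge2}L^n\,w_{a,n}\frac{\tau^{1-n+n\delta}}{1-n+n\delta}~.
\end{split}
\ee
It is enough to impose \eqref{lorentz} at $\tau=1$, where it becomes
\be\label{weq}
(1-\delta)\sum_{n\ge0}(n+1)L^n\,w^\mu_{a,n+1}=-\frac{q_a}{m_a}F^{\mu\nu}\big(X_a(1)\big)\dot X_{a\nu}(1)~.
\ee
The order $L^n$ on the right involves only $w_{b,1},\ldots,w_{b,n}$. We will show by induction that all the $w_{a,n}(\delta)$ are regular at $\delta=0$, and that their limits obey \eqref{rec}. So assume that $w_{b,1},\ldots,w_{b,n}$ are regular, and work through order $L^n$. For $n=0$ nothing is assumed.

\subsection{The Endpoint}\label{endpoint}

At any fixed $\sigma>0$, the trajectory \eqref{traj} tends to the displaced ray $v\sigma+Lc$. (We drop the particle label in this subsection.) The terms of order $\delta$ still matter, because they are singular at $\sigma=0$.

Let $B_\mu$ be smooth near the origin and analytic in $\delta$, and let $\chi(\sigma)$ be a smooth cutoff which equals one near $\sigma=0$ and has small support. By \eqref{traj}, the coefficient of $L^j$ in $\dot X\cdot B(X)$ has the form
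\be
\sigma^{j\delta}\big[f_j(\sigma)+\delta\,g_j(\sigma)+O(\delta^2)\big]~.
\ee
Here $\sum_jL^jf_j=v\cdot B(v\sigma+Lc)$ is smooth. The other terms are smooth functions times powers $\sigma^{-r}$ with $r\le j$. Up to smooth terms,
\be\label{gj}
\sum_jL^jg_j=\Big[\sum_{r\ge1}\frac{L^r}{\sigma^r}\,w_r\cdot B-\sum_{r\ge2}\frac{L^r}{(r-1)\sigma^{r-1}}\,(w_r\cdot\p)\,v\cdot B\Big](v\sigma+Lc)~.
\ee
For a function $g$ of this kind and $j\ge1$, analytic continuation gives
\be
\int_0^\infty d\sigma\,\chi\,\sigma^{j\delta}g=\frac{\Res g}{j\delta}+O(1)~,
\ee
where $\Res g$ is the coefficient of $1/\sigma$. The pole is simple, so the $O(\delta^2)$ terms drop out, while $g_j$ leaves the finite remainder $\Res g_j/j$. From \eqref{gj},
\be
\sum_jL^j\Res g_j=\Big[L\,c\cdot B+\sum_{r\ge2}\frac{L^r}{(r-1)!}(v\cdot\p)^{r-2}\big((v\cdot\p)\,w_r\cdot B-(w_r\cdot\p)\,v\cdot B\big)\Big](Lc)~.
\ee
Dividing the coefficient of $L^j$ by $j$ is the operation $\int_0^LdL'/L'$. We conclude that
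\be\label{limit}
\lim_{\delta\to0}\int_0^\infty d\sigma\,\chi\,\dot X\cdot B(X)=\int_0^\infty d\sigma\,\chi\;v\cdot B(v\sigma+Lc)+\big[Q(-\p)\cdot B\big](0)~,
\ee
where
\be\label{Qdef}
Q^\mu(\kappa)=\int_0^LdL'\,e^{-L'c\cdot\kappa}\Big[c^\mu-\sum_{r\ge2}\frac{L'^{\,r-1}(-v\cdot\kappa)^{r-2}}{(r-1)!}\big(w_r^\mu\,v\cdot\kappa-v^\mu\,w_r\cdot\kappa\big)\Big]~.
\ee
The limiting current thus has three pieces: the displaced ray, a straight segment from the origin to $Lc$, and a set of multipoles spread along that segment. They combine into the polynomials \eqref{Pdef}:
\be\label{PQ}
v^\mu e^{-Lc\cdot\kappa}+(v\cdot\kappa)\,Q^\mu(\kappa)=\sum_jL^jP_j^\mu(\kappa)~.
\ee
Indeed, both sides equal $v^\mu$ at $L=0$, and both have the $L$ derivative
\be
e^{-Lc\cdot\kappa}\sum_{r\ge1}\frac{(-L\,v\cdot\kappa)^{r-1}}{(r-1)!}\big(w_r^\mu\,v\cdot\kappa-v^\mu\,w_r\cdot\kappa\big)~.
\ee

\subsection{The Force}\label{force}

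Equation \eqref{weq} requires the field and its derivatives at $x=v_a$. Since $v_a$ is off the light cone, $G(x-y)$ is smooth near $y=0$, and \eqref{limit} applies with $-\p_y=\p_x$. We must check that the rest of the $\sigma$ integral, weighted by $1-\chi$, has no pole. Large $\sigma$ is harmless, because the integrand falls at least as fast as $\sigma^{-2+O(\delta)}$. This leaves the singularities of $G$.

\subsubsection{\it The Other Particles}

For $b\ne a$, the derivatives of $G$ are polynomials times $\big((v_a-\sigma v_b)^2+i0\big)^{-r+\delta/2}$. The quadratic $(v_a-\sigma v_b)^2$ has two simple positive zeros if $\theta_{ab}=1$, and no positive zeros otherwise. The distribution $(u+i0)^\alpha$ is entire in $\alpha$ \cite{GS}, so simple zeros produce no pole. The limit may be taken under the integral, and it completes the displaced ray in \eqref{limit}.

For $x$ near $v_a$, the integral along the undisplaced ray is
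\be
\int_0^\infty d\sigma\,G(x-v_b\sigma)=\frac i{4\pi^2}\int_0^\infty\frac{d\sigma}{R_b^2-(t_b-\sigma)^2+i0}=\Phi_{ab}(x)~.
\ee
Differentiating \eqref{Phi} shows that
\be\label{dPhi}
v_b\cdot\p\,\Phi_{ab}=\frac{i}{4\pi^2x^2}=G(x)~,
\ee
also when $b=a$. By \eqref{PQ}, the potential of particle $b$ therefore tends to
\be\label{Ab}
q_b\big[v_b^\mu\,\Phi_{ab}(x-Lc_b)+Q_b^\mu(\p)\,G(x)\big]=q_b\sum_jL^jP^\mu_{b,j}(\p)\,\Phi_{ab}(x)~.
\ee

\subsubsection{\it The Particle Itself}

For $b=a$ the quadratic has a double zero at $\sigma=1$. Write $X_a(1)-X_a(\sigma)=(1-\sigma)\bar v(\sigma)$, where $\bar v$ is the average of $\dot X_a$ over the interval. Away from $\sigma=0$, both $\bar v$ and $\dot X_a$ are smooth and equal to $v_a+O(\delta)$. The integrand of $F^{\mu\nu}(X_a(1))$ is a regular constant times
\be
{\rm sgn}(1-\sigma)\,|1-\sigma|^{-3+\delta}\;(-\bar v^2)^{-2+\delta/2}\,\big(\bar v^\mu\dot X_a^\nu-\bar v^\nu\dot X_a^\mu\big)~.
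\ee
The distribution ${\rm sgn}(u)|u|^\alpha$ has poles only at negative even integers \cite{GS}, so it is regular at $\alpha=-3$. The last factor is $O(\delta)$. This part of the self-force therefore vanishes in the limit.

Near $\sigma=0$ we use \eqref{limit}. Its first term gives no field strength, because the point $v_a+Lc_a$ lies on the displaced ray and the separation is parallel to $v_a$. What survives is the field of the potential $q_aQ_a^\mu(\p)G$.

Equation \eqref{Ab} with $b=a$ gives exactly this field. Its extra term $v_a^\mu\Phi_{aa}(x-Lc_a)$ has vanishing field strength at $x=v_a+Lc_a$, since $\Phi_{aa}$ is a smooth function of $t_a$ and $R_a^2$, whose gradient at $R_a=0$ is parallel to $v_a$.

\subsubsection{\it The Recursion}

The right side of \eqref{weq} thus has a finite limit through order $L^n$. Hence $w_{a,n+1}$ is regular, which completes the induction. In the limit, $X_a(1)\to v_a+Lc_a$ and $\dot X_a(1)\to v_a$, so
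\be\label{recgen}
\sum_{n\ge0}(n+1)L^nw^\mu_{a,n+1}=-\frac{q_a}{m_a}\,v_{a\nu}\sum_{b}q_b\sum_jL^j\big[\p^\mu P^\nu_{b,j}(\p)-\p^\nu P^\mu_{b,j}(\p)\big]\Phi_{ab}\Big|_{x=v_a+Lc_a}.
\ee
The coefficient of $L^n$ is \eqref{rec}.

\subsection{The Emitted Photon}\label{emit}

Finally, apply \eqref{limit} to \eqref{treesum}, with $B_\mu=\ve_\mu e^{-ik\cdot y}$ and $-\p=ik$. With the usual prescription $k\cdot v_a\to k\cdot v_a-i0$, the integral weighted by $1-\chi$ has no pole. The sum of trees tends to
\be
i\sum_aq_a\Big[\frac{\ve\cdot v_a\,e^{-iLk\cdot c_a}}{ik\cdot v_a}+\ve\cdot Q_a(ik)\Big]
=\sum_nL^n\sum_aq_a\frac{\ve\cdot P_{a,n}(ik)}{k\cdot v_a}~,
\ee
where we used \eqref{PQ}. This is \eqref{Sn}, and the derivation is complete. The sign of $k^0$ was never used, so the result covers incoming photons as well.

\section{Special Cases}\label{checks}

Nothing in this section is needed for the derivation. We use it to display the first soft factors and to compare with results obtained by other methods.

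\subsection{One and Two Loops}

$\Phi_{ab}$ is homogeneous of degree $-1$ in $x$. The case $n=0$ of \eqref{rec} can therefore be written $c_a^\mu=\frac{q_a}{m_a}\sum_bq_b\,\p^\mu(t_b\Phi_{ab})$, or
\be
c_a^\mu=\frac{\p W}{\p p_{a\mu}}~,\qquad W=\sum_{a<b}\frac{q_aq_b}{4\pi\beta_{ab}}\Big[\theta_{ab}+\frac i\pi\artanh\beta_{ab}\Big]~,\qquad
\beta_{ab}^2=1-\frac{p_a^2p_b^2}{(p_a\cdot p_b)^2}~.
\ee
With $D_{ab}=\sqrt{(p_a\cdot p_b)^2-m_a^2m_b^2}$, this gives $c_a=d_a+(d_a\cdot v_a)v_a$, where
\be\label{da}
d_a^\mu=\sum_{b\ne a}\frac{q_aq_b}{4\pi}\left[\frac{m_a^2m_b^2}{D_{ab}^3}\Big(\theta_{ab}-\frac i\pi\artanh\frac{D_{ab}}{p_a\cdot p_b}\Big)+\frac i\pi\,\frac{p_a\cdot p_b}{D_{ab}^2}\right]p_b^\mu~.
\ee
The coefficient of $\ln\omega$ is $-S_1=-i\sum_aq_a\,\ve_a\cdot d_a$. All three terms agree with the one-loop result of \cite{SS}, in the form given in equation (2.4) of \cite{BMS}.

At two loops,
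\be
S_2=\frac12\sum_aq_a\big[(k\cdot c_a)\,\ve_a\cdot c_a+(k\cdot v_a)\,\ve_a\cdot w_{a,2}\big]~.
\ee
Let $F_b^{\mu\nu}=q_b(v_b^\nu\p^\mu-v_b^\mu\p^\nu)\Phi_{ab}$ be the field of the undisplaced ray $b$. The left side of \eqref{Ab}, with $Q_b=Lc_b+O(L^2)$, gives
\be\label{w2}
w^\mu_{a,2}=-\frac{q_a}{2m_a}\sum_{b\ne a}\big[(c_a-c_b)\cdot\p\big]F_b^{\mu\nu}(v_a)\,v_{a\nu}
+\frac{iq_a}{4\pi^2m_a}\big(\eta^{\mu\nu}+v_a^\mu v_a^\nu\big)\sum_bq_b\,c_{b\nu}~.
\ee
We have not compared this term by term with the scalar QED calculation of \cite{Sahoo}. The last sum includes $b=a$, and section \ref{recoil} gives an independent check of that term.

\subsection{Classical Tails}

For the retarded Green's function, $G$ vanishes at timelike separation and $\Phi_{ab}$ reduces to the Coulomb potential $\theta_{ab}/4\pi R_b$. The segment and the multipoles in \eqref{Ab} then exert no force, and \eqref{recgen} expresses every $w_{a,n}$ directly in terms of the $c_b$. It becomes equation (2.15) of \cite{KKSS}, with $C_1^{(a)}=c_a$ and $rC^{(a)}_{r+1}=w_{a,r+1}$. Likewise \eqref{Snexp} becomes the sum in their equation (1.5), which governs the tails $u^{-n}\ln^{n-1}u$ by which the waveform approaches its memory at late retarded time $u$. So the classical tower follows from ours by deleting the $\artanh$ in \eqref{Phi}.

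\subsection{Small Recoil}\label{recoil}

Here is a test of the purely quantum terms at all orders. Let a particle of charge $q$ and mass $m_1$, at rest, turn into one of charge $q$, mass $m_2$ and small velocity $\vec\beta$. All other particles are neutral. Then $\theta_{12}=0$. Set $\eta_1=-1$ and $\eta_2=1$, so that $q_a=\eta_aq$, and let $\rho_a=q^2/6\pi m_a$. We work to first order in $\vec\beta$.

All the $w_{a,n}$ are spatial and of order $\beta$. From $W=-\frac{iq^2}{4\pi^2}(1+\beta^2/3)$ we get $\vec c_a=-i\rho_a\vec\beta/\pi$. The total potential vanishes at $\beta=0$, so the shift $Lc_a$ in \eqref{recgen} can be ignored. Only $r=n$ survives in \eqref{Pdef}, and for $n\ge1$ the coefficient of $L^n$ in the potential is
\be
(A^0,\vec A)=\frac{(-\p_t)^{n-1}}{n!}\big(-\vec u_n\cdot\vec\nabla,\ \vec u_n\p_t\big)\,\frac i{4\pi^2}\Big(\frac1t+\frac{\vec x^{\,2}}{3t^3}+\ldots\Big)~,\qquad
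\vec u_n=\sum_bq_b\,\eta_b^{n-1}\,\vec w_{b,n}~.
\ee
The electric field at $\vec x=0$ is $-\frac{i(n+1)}{6\pi^2}\,t^{-n-2}\,\vec u_n$. Evaluating it at $t=\eta_a$, the recursion becomes
\be
\vec w_{a,n+1}=\frac{iq\,\eta_a^n}{6\pi^2m_a}\,\vec u_n~,\qquad \vec u_{n+1}=\frac i\pi(\rho_2-\rho_1)\,\vec u_n~.
\ee
This also holds for $n=0$ if we set $\vec u_0=-q\vec\beta$. Since $S_n=i^n\omega^{n-1}\,\vec\ve\cdot\vec u_n/n!$, the tower sums to
\be\label{omnes}
\sum_nS_nL^n=S_0\;\omega^{(\rho_2-\rho_1)\omega/\pi}~.
\ee

Unitarity predicts the same factor. The photon is in an electric dipole wave, whose Thomson phase shift on particle $a$ is $-\rho_a|\omega|$. By Watson's theorem \cite{Watson}, the amplitude carries the phase of particle 2 for $\omega>0$, and that of particle 1 in the crossed channel $\omega<0$. The Omn\`es factor \cite{Omnes} with these phases is
\be
(-\omega-i0)^{\rho_2\omega/\pi}\,(\omega-i0)^{-\rho_1\omega/\pi}~,
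\ee
whose leading logarithms are those of \eqref{omnes}. Without the $b=a$ term in \eqref{w2}, the agreement would fail at two loops.

\subsection{High Energies}

We have $\ve_a\cdot v_a=0$, and $(k\cdot v_a)\ve_a$ is polynomial in $k$. So for $n\ge1$ and any masses, \eqref{Snexp} implies
\be\label{polepart}
S_n=-\frac{(-i)^n}{n!}\sum_aq_a\,(k\cdot d_a)^{n-1}\,\ve_a\cdot d_a+\text{polynomial in }k~.
\ee
Now let the energies $E$ be much larger than the masses $m$, at fixed angles, and abbreviate $\gamma=i/4\pi^2$. Equation \eqref{da} becomes $d_a=\gamma q_a\sum_{b\ne a}q_b\,p_b/(p_a\cdot p_b)$. The first term of \eqref{polepart} is then the formula conjectured in equation (2.6) of \cite{BMS}, once we allow for their incoming convention and for $\ln\omega=-L$. This proves the conjecture up to polynomial terms, which do not affect the singular terms of the celestial operator products studied there.

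The polynomial is not small, however. For $n=2$ it is $\frac12\sum_aq_a(k\cdot v_a)\,\ve_a\cdot(w_{a,2}+\lambda_ad_a)$, where $\lambda_a=d_a\cdot v_a\simeq-\gamma q_a^2/m_a$. In \eqref{w2} we may replace each $c_b$ by $d_b$, because this leaves $P_{b,1}$ unchanged, and write $c_a=d_a+\lambda_av_a$. Homogeneity gives $v_a\cdot\p F_b=-2F_b$ at $x=v_a$. At high energy, for a vector $y$ of order $1/E$ and up to multiples of $v_a$,
\be
F_b^{\mu\nu}\simeq\gamma q_b\frac{x^\mu v_b^\nu-x^\nu v_b^\mu}{x^2\;x\cdot v_b}~,\qquad
(y\cdot\p)F_b^{\mu\nu}(v_a)\,v_{a\nu}\simeq-\gamma q_b\Big(y^\mu+\frac{y\cdot p_a}{p_a\cdot p_b}\,p_b^\mu\Big)~.
\ee
With charge conservation, the terms of $w_{a,2}$ containing $d_a$ add up to $-\lambda_ad_a$. The polynomial is therefore
\be
\frac\gamma4\sum_a\frac{q_a^2\,k\cdot p_a}{m_a^2}\sum_{b\ne a}q_b\;\ve_a\cdot\Big(d_b-\frac{p_a\cdot d_b}{p_a\cdot p_b}\,p_b\Big)~
\ee
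at leading order. It does not vanish in general. For three charges, the coefficient of $1/m_1^2$ is proportional to
\be
(q_2\,p_1\cdot p_3-q_3\,p_1\cdot p_2)\;\ve_1\cdot\Big(\frac{p_3}{p_1\cdot p_3}-\frac{p_2}{p_1\cdot p_2}\Big)~.
\ee
This contribution is of order $\omega/m^2$, whereas the first term of \eqref{polepart} is of order $\omega/E^2$. The conjectured formula thus gives the poles of the soft factor but not, in general, its size.

\section{Ward Identities}\label{ward}

In section 2.12 of \cite{Strominger}, the pole \eqref{pole} is related to a Ward identity by the scalar bulk-to-boundary propagator on the hyperboloid $\mathbb H_3$ of velocities. We now find the corresponding identity for every $n$. Take
\be
k=\omega\hat k~,\qquad\hat k=\big(1+z\bz,\ z+\bz,\ -i(z-\bz),\ 1-z\bz\big)~,\qquad\ve^+=\frac{\p_z\hat k}{\sqrt2}~.
\ee
This rescaling of $\omega$ affects only the lower logarithms. Let $\mathcal N_n(z,\bz)$ be the soft mode whose insertion is the coefficient of $\omega^{n-1}L^n$ in the insertion of $a_+^{\rm out}(\omega\hat k)$. It is the top pole of a Mellin transform in $\omega$, as in \cite{BMS}. Its matrix element is $S_n(\hat k)\Mh_N$, and by \eqref{PQ},
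\be\label{Szz}
S_n(\hat k)=\frac{(-i)^n}{\sqrt2\,n!}\sum_aq_a\frac{(c_a\cdot\hat k)^n\;v_a\cdot\p_z\hat k}{v_a\cdot\hat k}+\text{polynomial of degree at most $n$ in }\bz~.
\ee

If $f,h_0,\ldots,h_n$ are affine functions of $\bz$, dividing the numerator by $f$ shows that
\be
\p_\bz^{n+1}\,\frac{h_0\cdots h_n}{f}=\frac{(n+1)!}{f^{n+2}}\prod_{i=0}^n\big(f\,\p_\bz h_i-h_i\,\p_\bz f\big)~.
\ee
We use this with $f=v_a\cdot\hat k$, $h_0=\p_zf$ and the other $h_i$ equal to $c_a\cdot\hat k$. The factor with $i=0$ is $-v_a^2=1$. Defining
\be
\mathcal G_n(v,c;z,\bz)=\frac{\big(v\cdot\hat k\;\,c\cdot\p_\bz\hat k-c\cdot\hat k\;\,v\cdot\p_\bz\hat k\big)^n}{(v\cdot\hat k)^{n+2}}~,
\ee
we obtain, for every test function $\xi(z,\bz)$,
\be\label{wardid}
\frac{\sqrt2\,i^n}{n+1}\int d^2z\,\xi\,\p_\bz^{n+1}\langle{\rm out}|\mathcal N_n\,\mathcal S|{\rm in}\rangle
=\sum_aq_a\int d^2z\,\xi\;\mathcal G_n(v_a,c_a;z,\bz)\;\langle{\rm out}|\mathcal S|{\rm in}\rangle~,
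\ee
with the IR factor removed on both sides.

For $n=0$ this is the Ward identity of large gauge symmetry with massive charges. In general, $\mathcal G_n$ is the bulk-to-boundary propagator of spin $n$ and dimension two \cite{CGP}. It extends $\xi$ to a symmetric tensor on $\mathbb H_3$, which is contracted at $v_a$ with $n$ copies of the tangent vector $c_a$. The relation between outgoing and incoming soft photons also persists at every order, because $S_n(-k)=(-1)^{n-1}S_n(k)$.

For $n\ge2$ the identity \eqref{wardid} contains less than the soft theorem. The terms of \eqref{Snexp} with $r\ge2$ are polynomials of degree at most $n-2$ in $z$ and $n$ in $\bz$. This space of polynomials, of dimension $n^2-1$, is annihilated by $\p_\bz^{n+1}$. In the tree-level expansion such terms depend on the theory. In the leading logarithm they are universal, and \eqref{rec} determines them.

\section{Discussion}

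We have shown that the pole at the soft corner of the QED triangle is the first member of an infinite family of exact, universal statements about the quantum $\mathcal S$-matrix, and we have computed the whole family. Several questions remain open.

The result concerns each order in $\omega$ separately. Apart from the example \eqref{omnes}, we have not determined whether $\sum_nS_nL^n$ converges.

The identities \eqref{wardid} were obtained from amplitudes. For $n\ge1$ the vector $c_a$ depends on both incoming and outgoing particles, so the right side is not simply an outgoing charge minus an incoming one. A derivation from asymptotic charges is known for $n=1$ \cite{CL19}, and we have not given one for larger $n$.

The inequality \eqref{ineq} also shows what can enter the next tower, $\omega^{n-1}\ln^{n-1}\omega$. Besides the trees, these are graphs with one cycle, dipole couplings and momentum derivatives of $\M_N$. We have not evaluated them.

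In gravity, even the classical tower is so far established only in limits or in part \cite{ADH,KKMSS,Fontaine}. An argument like that of section \ref{diagrams} may apply there. The evaluation in section \ref{trees}, however, used the linearity of Maxwell's equations, and it would have to be extended to graviton self-interactions.

\end{document}
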